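# Exact Long-Run Analysis of Probabilistic Basic Parallel Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic Basic Parallel Processes model concurrent programs whose processes spawn further processes at random. We determine the long-run behaviour of every such system in which a uniformly chosen process moves at each step, including all critical cases. It follows that the probability of any Boolean combination of properties "$F$ is visited infinitely often", where each $F$ is a Boolean combination of upward-closed sets, is an algebraic number that can be computed exactly. We also show that almost-sure reachability is decidable for finite and for downward-closed targets. For finite targets it is decidable in the MDP model too, for helpful and for hostile schedulers. This answers questions of Bonnet, Kiefer and Lin. If a uniformly chosen *type* moves instead, we decide the finite-target problem except at exact saturation, where it contains an eigenvalue problem from spherical geometry.

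## 1 Introduction

A probabilistic basic parallel process (pBPP) describes a population of typed processes. When a process is scheduled, it is replaced by a random multiset of new processes. Take for example the rules

$$S\xrightarrow{p}SY_1Y_2\qquad S\xrightarrow{1-p}S\qquad Y_i\xrightarrow{1/2}Y_iY_i\qquad Y_i\xrightarrow{1/2}\varepsilon\qquad(i=1,2).$$

Here a dispatcher $S$ issues jobs of two kinds, and each job either splits or terminates.

A *configuration* records the number of processes of each type. Drawing the next process uniformly from all present processes gives a Markov chain $\mathcal M_{proc}$. Drawing a type uniformly from the present types gives a chain $\mathcal M_{type}$. Leaving the choice to a scheduler gives a Markov decision process (MDP).

Bonnet, Kiefer and Lin [5] gave decision procedures for almost-sure reachability of upward-closed sets in these models. In their results the values of the probabilities play no role. The values matter once we ask for something to be *absent*, for instance that a queue drains or that the system returns to its idle state. In the example, under $\mathcal M_{proc}$, each kind of job is absent infinitely often if and only if $p\le 1/2$. Both kinds are absent together infinitely often if and only if $p\le1/4$. Already for finite targets, decidability was left open in [5], for the Markov chain and for both versions of the MDP problem.

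We consider *threshold sets*, the Boolean combinations of upward-closed sets. In Section 3 we prove our main result, which says exactly which threshold sets a run of $\mathcal M_{proc}$ visits infinitely often. The answer depends only on how many infinite lines of descent end in each component of the rule graph, and on linear inequalities in these numbers. We deduce that the probability of every Muller condition over threshold sets is a computable algebraic number. These results apply to all multi-type Markov branching processes with finitely many rules and rational rates, and hence to all first-order reaction networks with rational rates. Unequal rates are encoded by rules $X\to X$, and immigration by a dispatcher.

In Section 4 we show that almost-sure reachability in $\mathcal M_{proc}$ is in PSPACE for finite targets, decidable for downward-closed targets, and undecidable for general threshold sets. In Section 5 we decide the existential and the universal MDP problem for finite targets. In Section 6 we show that the two chains, which agree on upward-closed targets, differ on finite ones. For $\mathcal M_{type}$ we decide the problem unless some type is exactly saturated. We do not decide the saturated case, but we show that it is at least as hard as comparing the first eigenvalue of a spherical simplex with an integer. Two proofs are in the appendix.

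**Related work.** The coverability algorithm of [5] builds on decisiveness [1], as does the recent approximation of coverability probabilities in [15]. For our targets the chains need not be decisive. For probabilistic Petri nets with polynomial weights, even decisiveness with respect to a finite set is undecidable [16].

Model checking of branching processes has been studied for properties of the derivation tree [9, 19]. Our properties concern the population over time. Theorem 2 reduces them to properties of the tree, after which we use polynomial fixed-point equations as in [14].

The recurrence threshold for one critical type with immigration is classical [22], and irreducible multi-type processes are treated in [20]. The orders of decay of survival probabilities in the reducible case are known from [17]. Wu, Kang and Jia [26] classify convergence to stationarity for reducible linear reaction networks. Our criterion also separates null recurrence from transience, and it does so for every set of coordinates.

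The chain $\mathcal M_{type}$ is a branching queueing network, whose stability is studied in [7]. Jackson networks with saturated nodes are studied in [24]. The link between parallel queues and exit times from cones, used in Section 6, is taken from [10, 23].

## 2 Preliminaries

**Probabilistic BPPs.** A pBPP has a finite set $\Gamma$ of types and finitely many rules $X\xrightarrow{p}\beta$ with $\beta\in\mathbb N^\Gamma$. The probabilities $p$ are positive rationals and sum to 1 for each $X$. Configurations are elements of $\mathbb N^\Gamma$, often written as words, and $|\alpha|$ is the number of processes in $\alpha$. Scheduling a type $X$ that is present in $\alpha$ leads to $\alpha-X+\beta$ with probability $p$. The empty configuration $\varepsilon$ loops.

In $\mathcal M_{proc}$, type $X$ is scheduled with probability $\alpha(X)/|\alpha|$. In $\mathcal M_{type}$, all present types are equally likely. In the MDP, a scheduler $\sigma$ chooses, possibly using randomness and the history. It is *probabilistically fair* if, almost surely, every type that is present at some step is scheduled then or later. We write $\Diamond F$ for the event that $F$ is visited, and $\Box\Diamond F$ for the event that it is visited infinitely often. The initial configuration is $\alpha_0$.

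**Threshold sets.** For $\gamma\in\mathbb N^\Gamma$ and $J\subseteq\Gamma$, the *cube* $[\gamma,J]$ consists of all $\beta\ge\gamma$ that agree with $\gamma$ on $J$. The threshold sets are exactly the finite unions of cubes, and are given in that form. They include all finite, upward-closed and downward-closed sets.

**Components.** Let $M_{XY}$ be the expected number of $Y$-children of an $X$-process. We say that $X$ *reaches* $Y$ if the graph of $M$ has a path, possibly empty, from $X$ to $Y$. A *component* is a strongly connected component $C$ of this graph, and $M_C$ is the corresponding block of $M$.

A component $C$ is *conservative* if each of its rules has exactly one child in $C$. Otherwise it is *subcritical*, *critical* or *supercritical*, according as the spectral radius of $M_C$ is below, equal to or above 1. This classification takes polynomial time [14].

**Derivation forests.** All random choices can be sampled in advance. Each initial process is then the root of a random tree, and a run expands this forest node by node. The law of the forest does not depend on the scheduling. Processes of the same type are interchangeable, so we may decide which one is expanded. If it is always the oldest, then in $\mathcal M_{type}$, and under every probabilistically fair scheduler, every process is almost surely expanded eventually.

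**Continuous time.** Let every process live for an independent exponential time of mean 1 before it is expanded, and let $Z(t)$ be the configuration at time $t$. This process does not explode, and its sequence of configurations is $\mathcal M_{proc}$. The descendants of different processes evolve independently. If $W\subseteq\Gamma$ is closed under predecessors, the *projection* of $Z$ onto $W$ is the process of the pBPP obtained by deleting all other types.

We use two standard facts [4, Chapter V] about a process in a component $C$.

- **(B1)** If $C$ is subcritical or critical, the process almost surely has finitely many descendants in $C$.
- **(B2)** If $C$ is supercritical, it has infinitely many with positive probability. On that event, the number of them alive at time $t$ almost surely grows exponentially.

## 3 The Long-Run Behaviour of the Markov Chain

### 3.1 Fates

Every infinite branch of the derivation forest eventually stays in one component. Let $n_C\in\mathbb N\cup\{\infty\}$ be the number of infinite branches that eventually stay in $C$. We call the vector $n$ the *fate* of the run. Relative to a fate $n$:

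- a type is *live* if it is reachable from a component with $n_C>0$;
- a type is *flooded* if it is reachable from a component with $n_C=\infty$;
- a component $D$ is a *source* if $0<n_D<\infty$.

Let $L(n)$ be the set of configurations that contain only live types and have exactly $n_D$ processes in each source $D$. The following lemma is proved in Appendix A.

**Lemma 1.** *Almost surely the following hold.*

- *(a) We have $n_C=0$ if $C$ is subcritical or critical, and $n_C\in\{0,\infty\}$ if $C$ is supercritical. So sources are conservative.*
- *(b) If $n_C>0$ and $C$ reaches a conservative or supercritical component $C'\ne C$, then $n_{C'}=\infty$.*
- *(c) If every process is eventually expanded, the run eventually stays in $L(n)$.*
- *(d) In $\mathcal M_{proc}$ we have $Z_X(t)\to\infty$ for every flooded type $X$.*

### 3.2 The Limit Theorem

Let $C$ be critical. Let $v$ and $u$ be positive left and right eigenvectors of $M_C$ for the eigenvalue 1, with $v\cdot u=1$. For $X\in C$ and $x\in\mathbb R^C$ put

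$$Q_X(x)=\sum_{X\xrightarrow{p}\beta}p\Big(\big(\sum_{Y\in C}\beta(Y)x_Y\big)^2-\sum_{Y\in C}\beta(Y)x_Y^2\Big),\qquad \sigma_C^2=\sum_{X\in C}v_XQ_X(u).$$

Some rule of $C$ has two children in $C$, since otherwise $C$ would be conservative or subcritical. Hence $\sigma_C^2>0$. Define a vector $w^C$ by

$$w^C_X=\begin{cases}2u_X/\sigma_C^2&\text{if }X\in C,\\ \sum_Y M_{XY}\,w^C_Y&\text{if }X\text{ lies in a subcritical component},\\ 0&\text{otherwise.}\end{cases}$$

The solution is unique, because $M$ restricted to the subcritical types has spectral radius below 1. For a conservative component $D$, the matrix $M_D$ is stochastic. With $\pi$ its stationary distribution, put

$$\theta_{D,C}=\sum_{S\in D}\pi_S\sum_Y M_{SY}\,w^C_Y .$$

These numbers are rational and computable in polynomial time.

The *load* of $C$ under a fate $n$ is $\theta_C(n)=\infty$ if another live critical component reaches $C$. Otherwise it is $\theta_C(n)=\sum_D n_D\,\theta_{D,C}$, summed over the sources. A set $J\subseteq\Gamma$ is *calm* for $n$ if it contains no flooded type and

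$$\sum_{C\text{ critical},\ C\text{ reaches }J}\theta_C(n)\ \le\ 1 .$$

In the introductory example, started in $S$, both critical components have load $2p$.

**Theorem 2.** *Almost every run of $\mathcal M_{proc}$ has the following property, where $n$ is its fate. A cube $[\gamma,J]$ is visited infinitely often if and only if $J$ is calm for $n$ and $[\gamma,J]\cap L(n)\neq\emptyset$.*

The analytic part of the proof is the next lemma, proved in Appendix A.

**Lemma 3.** *Let $\Gamma$ consist of conservative components and of a set $A$ of types in subcritical or critical components. Assume that no conservative component is reachable from another component, and that every type in $A$ is reachable from a conservative one. Start with $n_D\ge1$ processes in each conservative component $D$ and any processes in $A$. Let $\theta$ be the sum of all loads. Let $s\in[0,1]^A$ be such that every type in $A$ reaches some $X$ with $s_X<1$. Then, as $t\to\infty$,*

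$$\mathbb E\prod_{X\in A}s_X^{Z_X(t)}=\begin{cases}\Theta(t^{-\theta})&\text{if }\theta<\infty,\\ O(e^{-c\sqrt t})\text{ for some }c>0&\text{if }\theta=\infty.\end{cases}$$

*Proof of Theorem 2.* There are countably many fates and cubes, so fix a cube and a fate $n$ of positive probability. By Lemma 1(c,d), the cube is visited only finitely often if it misses $L(n)$ or if $J$ contains a flooded type. Assume that neither is the case.

By Lemma 1(d), the lower bounds that the cube puts on flooded types eventually hold forever. So we project onto the non-flooded types, which are closed under predecessors. Let $L$ be the projection of $L(n)$.

Let $A$ be the set of live, non-flooded types outside the sources. By Lemma 1(a,b), these types lie in subcritical or critical components, and no source is reachable from a live type outside it. Hence $L$ is closed under steps of the projected pBPP. Runs with fate $n$ enter $L$. By the strong Markov property, it suffices to treat the projected process started in $L$, without conditioning on the fate.

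The set $L$ is strongly connected. To reach $\beta\in L$, let the sources produce enough processes of each type, move the source processes to the desired types, and erase all surplus processes. Erasing is possible because, in the projection, the trees of types in $A$ are almost surely finite.

Let $A_J$ be the set of types in $A$ that reach $J$. The further projection onto the sources and $A_J$ satisfies the assumptions of Lemma 3, and $\theta$ is the sum in the definition of calmness.

*Case $\theta>1$.* Let $Y(t)$ be the number of processes with type in $J\cap A$. Apply Lemma 3 with $s_X=1/2$ on $J\cap A$ and $s_X=1$ elsewhere. It gives $\int_0^\infty\mathbb P(Y(t)\le m)\,dt<\infty$ for every $m$. The value of $Y$ can drop from above $m$ to at most $m$ only when it is $m+1$, and then this happens at rate at most $m+1$. So the expected number of such drops is finite, as is the expected time spent at or below $m$. Hence $Y(t)\to\infty$ almost surely, and the cube is visited only finitely often.

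*Case $\theta\le1$.* Apply Lemma 3 with $s=0$. The expected time during which no type of $A_J$ is present is infinite. In the projection onto the sources and $A_J$, which is irreducible, this describes a finite set of states. So that projection is recurrent, and almost surely there are arbitrarily large times at which no type of $A_J$ is present.

Fix $\beta\in L$ in the projected cube, and consider such a time. The source processes form one of finitely many configurations, and each of these has a path to $\beta$. So, with probability bounded below, the source processes and their descendants form exactly $\beta$ one time unit later. All other processes have types in $A\setminus A_J$ and never produce a type in $J$. On this event the whole configuration therefore lies in the cube. By the conditional Borel–Cantelli lemma, the event almost surely occurs at arbitrarily large times. ∎

### 3.3 Computing Probabilities

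**Theorem 4.** *Given a pBPP, a configuration $\alpha_0$, threshold sets $F_1,\dots,F_m$ and a Boolean combination $\Phi$ of the events $\Box\Diamond F_i$, the probability of $\Phi$ in $\mathcal M_{proc}$ is an algebraic number and can be computed exactly. In particular, it can be compared with any rational number.*

*Proof.* Let $H\ge1$ exceed all entries of the given cubes. Choose $N\ge H|\Gamma|$ with $N\theta_{D,C}>1$ whenever $\theta_{D,C}>0$. The *truncation* of a fate replaces every finite entry above $N$ by $N$ and keeps infinite entries.

Truncation does not change which types are live or flooded, nor which sets are calm. It also does not change the set $\{\min(\beta,H):\beta\in L(n)\}$, where the minimum is componentwise. So by Theorem 2 the truncated fate almost surely determines the truth value of $\Phi$, and does so computably. It remains to compute the probability of each of the finitely many truncated fates.

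By Lemma 1(a), only conservative and supercritical components matter. By inclusion–exclusion, it suffices to compute, for each set $\mathcal Q$ of such components, the probability that the entries $n_C$ with $C\in\mathcal Q$ are all finite and have prescribed truncations.

Call $D\in\mathcal Q$ *terminal* if it is conservative and reaches no other member of $\mathcal Q$. Prune the forest by deleting all processes whose type does not reach $\mathcal Q$, and by turning processes in terminal components into leaves. There are two cases.

- If the pruned forest is finite, then $n_D$ is the number of its leaves in $D$ for terminal $D$, and $n_C=0$ for all other $C\in\mathcal Q$.
- If it is infinite, it has an infinite branch, which eventually stays in a non-terminal component $C$. Either $C$ reaches a member of $\mathcal Q$ other than itself, or $C$ is a supercritical member of $\mathcal Q$. By Lemma 1(a,b), some entry in $\mathcal Q$ is then almost surely infinite.

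Let $x_{X,\mathbf m}$ be the probability that the pruned tree of $X$ is finite and has truncated leaf counts $\mathbf m$. For $X$ in a terminal component $D$, it is 1 if $\mathbf m$ is the unit vector of $D$, and 0 otherwise. For the other types that reach $\mathcal Q$,

$$x_{X,\mathbf m}=\sum_{X\xrightarrow{p}\beta}p\sum_{\mathbf m_1\oplus\dots\oplus\mathbf m_r=\mathbf m}\ \prod_{i=1}^r x_{Y_i,\mathbf m_i}.$$

Here $Y_1,\dots,Y_r$ are the children in $\beta$ that reach $\mathcal Q$, and $\oplus$ is addition truncated at $N$. The probabilities form the least nonnegative solution, because iterating the system from zero counts trees of increasing height. The probabilities for the forest of $\alpha_0$ are polynomials in them. So the probability of $\Phi$ is definable in the first-order theory of the reals, and Tarski's decision procedure computes it. ∎

## 4 The Reachability Problem for the Markov Chain

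We now ask whether $\mathbb P(\alpha_0\models\Diamond F)=1$. A path is *$F$-avoiding* if it starts in $\alpha_0$ and none of its configurations is in $F$.

### 4.1 Finite Target Sets

Let $F$ be finite and nonempty, and let $K=\max_{\phi\in F}|\phi|$. A configuration is *large* if it has more than $K$ processes, and *small* otherwise.

A type is *hardy* if it reaches a conservative or supercritical component, and *mortal* otherwise. The tree of a mortal type is almost surely finite, and the tree of a hardy type is infinite with positive probability. Let $h(\gamma)$ be the number of hardy processes in $\gamma$. An infinite tree always has a process present, so:

> **(∗)** If $h(\gamma)>K$, then under every scheduler, with positive probability, the run from $\gamma$ stays large forever.

A conservative component is *final* if it reaches no hardy type outside itself. A *source configuration* is a configuration $\eta$ with all its processes in final components. Its fate $n$ counts these processes, and we write $L(\eta)$ for $L(n)$. As in the proof of Theorem 2, $L(\eta)$ is closed and strongly connected, so it is recurrent or transient.

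If $h\le K$ holds throughout a run that expands every process, the forest has at most $K$ infinite branches. So Lemma 1(a–c) gives:

> **(∗∗)** Almost every such run enters $L(\eta)$ for a small source configuration $\eta$.

**Proposition 5.** *In either Markov chain, $\mathbb P(\alpha_0\models\Diamond F)<1$ if and only if an $F$-avoiding path leads to one of the following:*

1. *a configuration $\gamma$ with $h(\gamma)>K$;*
2. *a small source configuration $\eta$ with $L(\eta)\cap F=\emptyset$;*
3. *a large configuration $\eta+\mu$, where $\mu$ is mortal and $\eta$ is a small source configuration with $L(\eta)$ transient.*

*Proof.* From configurations of kinds 1 and 2, the set $F$ is avoided with positive probability, by (∗) and because $L(\eta)$ is closed.

Consider kind 3. By transience, there is $\gamma'\in L(\eta)$ from which the run stays large forever with positive probability. Follow a path from $\eta$ to $\gamma'$ without touching $\mu$, and then erase $\mu$. The first part has size at least $|\eta+\mu|$ throughout, and the second has size at least $|\gamma'|$. So this path stays large.

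Conversely, suppose that no $F$-avoiding path leads to any of the three kinds. Then $F$-avoiding runs have $h\le K$ throughout, and by (∗∗) almost all of them enter some $L(\eta)$. If $L(\eta)$ is transient, the run almost surely becomes large, at a configuration of kind 3. If $L(\eta)$ is recurrent, the run almost surely visits all of it, so that $\eta$ is of kind 2. Both are excluded, and hence $F$ is avoided with probability 0. ∎

Let $b\ge1$ bound the sizes of the right-hand sides of the rules, and put $B=\max(|\alpha_0|,K+b)$.

**Lemma 6.**

- *(a) It is decidable in polynomial space whether an $F$-avoiding path leads to a given configuration of size at most $B$.*
- *(b) If an $F$-avoiding path leads to a large configuration $\gamma$, then some $F$-avoiding path leads to a large configuration of size at most $B$ that has either the same hardy processes as $\gamma$ or more than $K$ of them.*

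*Proof.* (a) In any path, the applications of rules $X\to\varepsilon$ can be postponed to the end. The size then first weakly increases and afterwards decreases. So if one large configuration is reachable from another, it is reachable through large configurations, which avoid $F$.

A step lowers the size by at most 1. So each maximal large segment of the path in question begins and ends at size at most $B$. We guess the path one configuration at a time and replace each large segment by a reachability query for the underlying BPP. Such queries are in NP [12].

(b) If $h$ exceeds $K$ on the path, cut the path at the first such point. In either case $h\le B$ at its end. Now erase mortal processes, and stop as soon as the size is $\max(h,K+1)$. ∎

**Theorem 7.** *For $\mathcal M_{proc}$, almost-sure reachability of a finite set is decidable in polynomial space.*

*Proof.* By Theorem 2, $L(\eta)$ is recurrent if and only if $\Gamma$ is calm for the fate of $\eta$. This can be checked in polynomial time. By Lemma 6(b), it suffices to look for the configurations of Proposition 5 among those of size at most $B$. Enumerate them and apply Lemma 6(a). ∎

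### 4.2 Downward-Closed Target Sets

**Theorem 8.** *For $\mathcal M_{proc}$, almost-sure reachability of a downward-closed set $F$ is decidable.*

*Proof.* Let $U$ be the complement of $F$, and assume $\alpha_0\in U$. The steps between configurations of $U$ form a Petri net. Indeed, the configurations of $U$ in which a given rule applies and leads into $U$ form an upward-closed set, and we take one transition for each minimal element. The Karp–Miller construction [18] computes the downward closure $E$ of the set of configurations reachable from $\alpha_0$ in this net.

We claim that $F$ is avoided with positive probability if and only if there is a fate $n$ such that:

1. $n$ has positive probability;
2. according to Theorem 2, runs with fate $n$ visit $F$ only finitely often;
3. $L(n)\subseteq E$.

Suppose that $F$ is avoided with positive probability. Then this happens together with some fixed fate $n$, which satisfies 1 and 2. The empty set is calm, so by Theorem 2 almost every such run covers each element of $L(n)$. As the run stays in $U$, we obtain 3.

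Conversely, by 1, 2 and Lemma 1(c), there is $\gamma\in L(n)$ from which the run stays in $U$ forever with positive probability. By 3, an $F$-avoiding path leads to some $\gamma'\ge\gamma$. In continuous time, the process from $\gamma'$ is the process from $\gamma$ plus an independent one. So it also stays in $U$ with positive probability. This proves the claim.

Both $F$ and $E$ are threshold sets. As in the proof of Theorem 4, conditions 2 and 3 depend only on a computable truncation of $n$, and we can compute which truncations have positive probability. ∎

### 4.3 Threshold Target Sets

Theorem 4 does not extend from $\Box\Diamond$ to $\Diamond$. The following result strengthens the undecidability for semilinear targets in [5]. The simulation is in the style of Esparza and Kiehn [13].

**Theorem 9.** *In both Markov chains, almost-sure reachability of a threshold set is undecidable.*

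*Proof.* Take a deterministic 2-counter machine. Counter $i$ is the number of processes of type $X_i$, with rules $X_i\to T_i$, $T_i\to T_i'$ and $T_i'\to\varepsilon$. One control process walks through the instructions and guesses the outcome of each test. The halting type and an error type loop, and every other control type may also move to the error type.

An increment spawns $X_i$. A zero branch passes through a control type in which we require $X_i$ to be absent. A decrement branch passes through three control types in which we require the numbers of $(T_i,T_i')$ to lie, respectively, in

$$\{(0,0),(1,0)\},\qquad\{(1,0),(0,1)\},\qquad\{(0,1),(0,0)\}.$$

In all other situations we require $T_i$ and $T_i'$ to be absent. These requirements force exactly one $X_i$ to be consumed in a decrement branch, and none elsewhere.

Let $F$ consist of the configurations without the halting type that contain the error type or violate a requirement. This is a threshold set, and $F$-avoiding paths simulate the machine faithfully. The control process almost surely ends in the halting type or the error type. So $F$ is avoided with positive probability if and only if the machine halts. ∎

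## 5 The Reachability Problem for the MDP

In this section $F$ is finite, and we keep the notation of Section 4.1.

### 5.1 The Existential Problem

A *1-VASS-MDP* is a vector addition system whose control states belong either to a controller or to chance, where the transitions of chance do not change the counters. Abdulla et al. [2] proved that it is decidable whether the controller can reach a given control state with probability 1.

**Theorem 10.** *It is decidable whether $\mathbb P_\sigma(\alpha_0\models\Diamond F)=1$ holds for some scheduler $\sigma$.*

*Proof.* Let $F'$ be the set of configurations $\phi+\mu$ with $\phi\in F$ and $\mu$ mortal. From $\phi+\mu$ the scheduler reaches $\phi$ almost surely by scheduling only $\mu$ and its descendants. By (∗), a scheduler that reaches $F$ almost surely keeps $h\le K$ until it does so. So the question is whether $F'$ can be reached almost surely while keeping $h\le K$. A randomised scheduler is a mixture of deterministic ones, so deterministic schedulers suffice.

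Build a 1-VASS-MDP whose control state stores the at most $K$ hardy processes and whose counters store the mortal ones. One step is simulated by three:

1. The controller removes a process.
2. Chance selects a rule for it, changing only the control state.
3. The controller is forced to add the children. If this makes $h>K$, it moves to a losing sink.

Between simulated steps, whenever the stored hardy processes are those of some $\phi\in F$, the controller may subtract the mortal part of $\phi$ and move to the target state. This is possible exactly in the configurations of $F'$. The result follows from [2]. ∎

### 5.2 The Universal Problem

An *end component* is a nonempty set of configurations, each with a nonempty set of enabled actions, that is closed and strongly connected under these actions. Call it *safe* if all its configurations are small and outside $F$. Call it *fair* if every type present in one of its configurations is among its actions. Safe end components can be enumerated.

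Under any scheduler, on almost every run that eventually stays in a finite set, the configurations and actions used infinitely often form an end component [3]. Conversely, choosing uniformly among the actions of an end component stays inside it and almost surely uses each action infinitely often.

**Theorem 11.** *It is decidable whether $\mathbb P_\sigma(\alpha_0\models\Diamond F)=1$ holds (a) for all schedulers, and (b) for all probabilistically fair schedulers.*

*Proof.* (a) We claim that some scheduler avoids $F$ with positive probability if and only if an $F$-avoiding path leads to a safe end component or to a large configuration with a hardy process.

A scheduler can attempt such a path, and succeeds with positive probability. In the first case it then stays in the end component. In the second case it schedules only the hardy process and its descendants. With positive probability their tree is infinite, and then the configuration stays large.

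Suppose there is no such path. An $F$-avoiding run that becomes large has only mortal processes from then on, so it almost surely ends in $\varepsilon$. Hence almost all $F$-avoiding runs are eventually small and reach a safe end component. This is excluded, so these runs have probability 0.

(b) Call a final component *emitting* if one of its rules has a mortal child. We claim that some probabilistically fair scheduler avoids $F$ with positive probability if and only if an $F$-avoiding path leads to one of the following:

- a safe and fair end component;
- a configuration with $h>K$;
- a large configuration with a process in an emitting final component.

The scheduler attempts the path and switches to round robin if the attempt fails. In the first case it then randomises within the end component. In the second case it uses round robin, and (∗) applies. In the third case it alternates between two phases. It first schedules the emitting process until $|\Gamma|$ new mortal processes have appeared. It then goes once through $\Gamma$ and schedules each type that is present. This is probabilistically fair and keeps the configuration large.

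Suppose there is no such path, and fix a probabilistically fair scheduler. By (∗∗), almost every $F$-avoiding run enters some $L(\eta)$ with $\eta$ small. If $\eta$ has a process in an emitting component, the run stays small by assumption. If not, all of $L(\eta)$ is small. So the run almost surely determines a safe end component, which is fair because the run is fair. This is excluded.

Both criteria are decidable by Lemma 6. ∎

## 6 Scheduling by Type

By Proposition 5 and Lemma 6, the finite-target problem for $\mathcal M_{type}$ reduces to deciding recurrence of $L(\eta)$ for small source configurations $\eta$. Here we pass to continuous time by giving each *type* a Poisson clock of rate 1.

Let $A$ be the set of mortal types reachable from $\eta$. Restrict $M$ to $A$, put $R=\mathrm{Id}-M$, and use row vectors. The source processes form a finite irreducible chain. So they emit mortal processes at a computable long-run rate $a\in\mathbb Q^A$. If $A$ contains no critical component, then $R^{-1}\ge\mathrm{Id}$ entrywise, and we put $\lambda=aR^{-1}$. We call $\eta$ *saturated* if this is the case and $\max_X\lambda_X=1$.

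We use the reflection map $\Phi$ [8, Theorem 7.2]. Suppose that $M$ has spectral radius below 1, and let $f$ be a càdlàg path with $f(0)\ge0$. There is a unique nondecreasing path $I$ from 0 such that $\Phi(f)=f+IR$ is nonnegative and $I_X$ grows only while $\Phi(f)_X=0$. This $I$ is the least nondecreasing path from 0 with $f+IR\ge0$. The map $\Phi$ is Lipschitz for the supremum norm on $[0,t]$, uniformly in $t$.

**Theorem 12.** *If $\eta$ is not saturated, then $L(\eta)$ is recurrent in $\mathcal M_{type}$ if and only if $A$ contains no critical component and all $\lambda_X<1$. So almost-sure reachability of a finite set is decidable on all instances without a saturated small source configuration.*

*Proof.* Let $Z(t)$ now count only mortal processes, with $Z(0)=z$. Let $I_X(t)$ be the time up to $t$ during which $X$ is absent. Then

$$Z(t)=z+at-(t\mathbf 1-I(t))R+\xi(t).$$

The term $\xi$ is the sum of a bounded term and a martingale with bounded jump sizes and rates. (For the source chain this follows from its Poisson equation.) So $\xi(t)=o(t)$ almost surely, and $\mathbb E\sup_{s\le t}|\xi(s)|=O(1+\sqrt t)$ uniformly in the initial state.

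If $A$ contains a critical component, take a nonzero column vector $u\ge0$ with $Mu=u$. Its support is closed under predecessors in $A$, so $au>0$. Then $Z(t)u=(au)t+o(t)$, and the class is transient. If instead some $\lambda_X>1$, then $(Z(t)R^{-1})_X\ge(\lambda_X-1)t-o(t)$, and the class is again transient.

Now let all $\lambda_X<1$. We have $Z=\Phi(f+\xi)$ with $f(t)=z-t(\mathbf 1-\lambda)R$. For $z\ne0$, choose $t_0=O(|z|)$ with $t_0(\mathbf 1-\lambda)\ge zR^{-1}$. The path $\hat I(t)=t(\mathbf 1-\lambda)-(t/t_0)zR^{-1}$ is nondecreasing, and $f+\hat IR=(1-t/t_0)z\ge0$ on $[0,t_0]$. By minimality, $\Phi(f)(t_0)R^{-1}\le0$, so $\Phi(f)(t_0)=0$. By the Lipschitz property, $\mathbb E|Z(t_0)|=O(1+\sqrt{|z|})$. This is at most $|z|-1$ outside a finite set, so Foster's criterion gives recurrence. ∎

The saturated case is of a different nature. For a positive definite $d\times d$ matrix $\Sigma$ with $d\ge2$, intersect the cone $\Sigma^{-1/2}\mathbb R_+^d$ with the unit sphere. Let $\Lambda(\Sigma)$ be the first Dirichlet eigenvalue of the resulting spherical simplex.

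**Theorem 13.** *Let $\Sigma=\Delta+\sum_j b_j^{\mathsf T}b_j$, where $\Delta$ is a rational diagonal matrix with positive diagonal and $b_j\in\mathbb N^d$. One can compute a pBPP with types $S,Y_1,\dots,Y_d$ such that, in $\mathcal M_{type}$,*

$$\mathbb P(SY_1\models\Diamond\{S\})=1\iff\Lambda(\Sigma)\le2d.$$

*Proof.* Take the rules $Y_i\to\varepsilon$ and $S\to S+\beta$. The random vector $\beta\in\mathbb N^d$ will satisfy $\mathbb E\beta=\mathbf 1$ and $\mathrm{Id}+\mathbb E[\beta^{\mathsf T}\beta]=N\Sigma$ for a large integer $N$.

To construct it, let $\beta=N^2b_j$ with probability $N^{-3}$ for each $j$. In coordinate $i$ there remain a first moment $\mu_i=1-\sum_jb_j(i)/N$ and a second moment $s_i=N\Delta_{ii}-1$. These can be supplied by the $k$-th and $(k+1)$-st multiples of the $i$-th unit vector, where $k=\lfloor s_i/\mu_i\rfloor$, using total probability $O(1/N)$. Give the remaining probability to $\beta=0$.

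By Proposition 5, $S$ is reached almost surely if and only if $L(S)$ is recurrent. Up to self-loops, the chain draws one of the $d+1$ types uniformly and idles if that type is absent. So the numbers of jobs satisfy $Z_{k+1}=\max(Z_k+\zeta_{k+1},0)$. The increments $\zeta_k$ are independent, identically distributed, bounded and centred, with covariance proportional to $\Sigma$.

Start from $Z_0=0$. Reversing the order of the increments shows that $\mathbb P(Z_k=0)$ is the probability that the walk $\mathbf 1-\zeta_1-\dots-\zeta_j$ stays in the open orthant for all $j\le k$. For a bounded, centred, nondegenerate walk in a convex cone that can move arbitrarily deep into the cone, Denisov and Wachtel [11, Theorem 1] show that this probability is $\Theta(k^{-\rho/2})$. Here $\rho>0$ solves $\rho(\rho+d-2)=\Lambda(\Sigma)$. Our walk can move arbitrarily deep, since every unit vector is a possible step. So the chain is recurrent if and only if $\rho\le2$, that is, $\Lambda(\Sigma)\le2d$. ∎

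**Example 14.** Take the deterministic rules $S\to SY_1\cdots Y_d$ and $Y_i\to\varepsilon$. The same argument applies with $\Sigma=\mathrm{Id}+\mathbf 1^{\mathsf T}\mathbf 1$. The condition $\Lambda(\Sigma)\le2d$ then says that $d$ Brownian pursuers, starting on one side of a Brownian prey, need infinite expected time to catch it. This holds if and only if $d\le3$ [6, 21, 25]. The case $d=4$ was raised in 1991 and settled in a paper of 2009.

So $\mathcal M_{type}$ returns to $S$ almost surely if and only if $d\le3$. By Theorem 2, $\mathcal M_{proc}$ does so for every $d$.

## 7 Conclusions and Future Work

For process scheduling we have described the long-run behaviour of every pBPP with respect to threshold sets. The description gives exact probabilities for Muller conditions, and it decides almost-sure reachability of finite and of downward-closed sets. For finite targets we have also decided the existential and the universal MDP problem.

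Two variants of the finite-target question remain open. The first is the saturated case of $\mathcal M_{type}$. By Theorem 13, an algorithm for it would decide whether $\Lambda(\Sigma)\le2d$, and we know no way to recognise equality. The second is the universal problem restricted to the $k$-fair schedulers of [5].

It would also be interesting to extend Theorem 4 to semilinear sets. For the reachability probability of a threshold set, Theorem 9 excludes exact comparison but leaves room for approximation.

## A Proofs of Section 3

### A.1 Proof of Lemma 1

Parts (a) and (b) concern only the forest, so we may prove them using the process $Z(t)$.

(a) The first claim is (B1). Let $C$ be supercritical with $n_C>0$. By (B2), the number of processes in $C$ tends to infinity. Given the past, each of them independently starts an infinite branch in $C$, with probability bounded below. So for every $m$ the conditional probability of $n_C\ge m$ tends to 1. By Lévy's zero-one law, $n_C=\infty$.

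(b) Say that a process *enters* $C'$ if it lies in $C'$ and its parent does not. If $n_C>0$, then some process in $C$ is alive at all large times. Whenever such a process is alive at an integer time $k$, some process enters $C'$ during $(k,k+1]$ with conditional probability bounded below. By the strong law for martingales with bounded increments,

$$\text{the number of entries into }C'\text{ up to time }t\text{ grows at least linearly.}\tag{1}$$

Given the entries, the entering processes start infinite branches in $C'$ independently, each with probability bounded below. So $n_{C'}=\infty$.

(c) Let $X$ not be live. The processes whose types reach $X$ form a subforest without an infinite branch. By König's lemma it is finite, so $X$ eventually disappears.

In a conservative component $D$, each initial or entering process starts exactly one infinite branch that stays in $D$. So the number of processes in $D$ increases to $n_D$.

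(d) Let $n_C=\infty$, and let $C$ reach $X$. We first show that the number of processes in $C$ grows at least linearly. If $C$ is supercritical, this follows from (B2). If $C$ is conservative, infinitely many processes enter it. By König's lemma, another component that reaches $C$ then carries an infinite branch, and (1) applies.

Each process alive in $C$ at an integer time $k$ has, independently and with probability at least some $c'>0$, a descendant of type $X$ that is alive throughout $[k+1,k+2]$. Fix a rational $c>0$. Consider the event that $C$ has at least $ck$ processes at time $k$, while $Z_X$ falls below $cc'k/2$ during $[k+1,k+2]$. By Chernoff's bound its probability is exponentially small in $k$. The Borel–Cantelli lemma gives $Z_X(t)\to\infty$. ∎

### A.2 Proof of Lemma 3

We need the following perturbation estimate.

**Lemma 15.** *Let $P$ be an irreducible nonnegative matrix with spectral radius 1 and positive left and right eigenvectors $v,u$, where $v\cdot u=1$. Let $x(t)>0$ satisfy $x'=(P-\mathrm{Id})x+r(t)$, and put $y=v\cdot x$.*

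- *(a) If $|r|=o(y)$, then $x/y\to u$.*
- *(b) If $|r|=O(\epsilon y)$ for a positive $C^1$ function $\epsilon$ with $\epsilon'/\epsilon\to0$, then $x/y=u+O(\epsilon)$.*

*Proof.* The vector $e=x/y-u$ lies in the subspace $\{e:v\cdot e=0\}$. By the Perron–Frobenius theorem, all eigenvalues of $P-\mathrm{Id}$ on this subspace have negative real part. We have $y'=v\cdot r$, and $x/y$ is bounded. So $e'=(P-\mathrm{Id})e+O(|r|/y)$. Hence, for some $\delta>0$,

$$|e(t)|=O\Big(e^{-\delta(t-t_0)}+\int_{t_0}^te^{-\delta(t-\tau)}\frac{|r(\tau)|}{y(\tau)}\,d\tau\Big).$$

This gives (a). For (b), take $t_0$ so large that $\epsilon(\tau)\le\epsilon(t)e^{\delta(t-\tau)/2}$ whenever $t_0\le\tau\le t$. ∎

*Proof of Lemma 3.* All estimates are for $t\to\infty$, and $c,c'$ denote positive constants that may change from line to line. Write $s^Z=\prod_{Y\in A}s_Y^{Z_Y}$, and let $\mathbb E_X$ refer to a start from a single process of type $X$.

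For $X\in A$ put $q_X(t)=1-\mathbb E_X\,s^{Z(t)}$. By the assumption on $s$, we have $q_X(t)>0$ for $t>0$. The tree of $X$ is almost surely finite, so $q\to0$. Conditioning on the first step gives

$$q'=\Psi(q)-q,\qquad\Psi_X(q)=\sum_{X\xrightarrow p\beta}p\Big(1-\prod_Y(1-q_Y)^{\beta(Y)}\Big).$$

The map $\Psi$ is monotone and satisfies $Mq-O(|q|^2)\le\Psi(q)\le Mq$. If $X$ reaches $Y$, then with positive probability $X$ has a descendant of type $Y$ alive at time 1. So

$$q_X(t+1)\ge c\,q_Y(t).\tag{2}$$

*Step 1: a lower bound.* Let $C$ be critical, and put $y=v\cdot q_C$. Then $|q_C|=\Theta(y)$. Replacing the coordinates outside $C$ by 0 in $\Psi$ shows that $y'\ge-c'y^2$. So $(1/y)'\le c'$, and $y\ge c/t$. By (2), every type $X$ that reaches a critical component satisfies $q_X\ge c/t$.

*Step 2: the case $\theta=\infty$.* Here some critical component $C$ reaches another one. So some rule of $C$ has a child $Y\notin C$ with $q_Y\ge c/t$. For large $t$, keeping the factor $1-q_Y$ in that rule adds at least $c\,q_Y$ to the lower bound of Step 1. Thus

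$$y'\ge c/t-c'y^2\qquad\text{for }t\ge t_0 .$$

Choose $\delta>0$ with $c'\delta^2<c$ and $y(t_0)>\delta/\sqrt{t_0}$. Then $y$ never meets the decreasing curve $\delta/\sqrt t$, because $y'$ would be positive at the first meeting point. By (2), every type $X\in A$ that reaches $C$ satisfies $q_X\ge c/\sqrt t$.

*Step 3: the case $\theta<\infty$.* Let $w$ be the sum of the vectors $w^C$ over all critical components. We show that

$$q_X(t)=w_X/t+O(t^{-2}\log t)\qquad\text{for all }X\in A.\tag{3}$$

On the types that reach no critical component, the inequality $q'\le(M-\mathrm{Id})q$ shows that $q$ decays exponentially. Let $C$ be critical. All children of $C$ outside $C$ are of this kind. By Step 1, exponentially small terms are $O(y^3)$. So expanding $\Psi$ to second order gives

$$q_C'=(M_C-\mathrm{Id})q_C+r,\qquad r=-\tfrac12Q(q_C)+O(y^3).$$

In particular $|r|=O(y^2)$ and $y'=O(y^2)$. Lemma 15(b) with $\epsilon=y$ yields $q_C=y\,(u+O(y))$. Hence

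$$y'=-\tfrac12\sigma_C^2y^2+O(y^3),\qquad\text{that is,}\qquad(1/y)'=\tfrac12\sigma_C^2+O(y).$$

Since $y\to0$, this first gives $y=O(1/t)$, and then $1/y=\sigma_C^2t/2+O(\log t)$. This proves (3) on the critical components.

Let $U$ be the set of subcritical types. All eigenvalues of $M_U-\mathrm{Id}$ have negative real part. From $q_U'\le(M_U-\mathrm{Id})q_U+O(1/t)$ we get $q_U=O(1/t)$. By the definition of $w$, the difference $d=q_U-w_U/t$ then satisfies $d'=(M_U-\mathrm{Id})d+O(t^{-2}\log t)$. So $d=O(t^{-2}\log t)$, which completes the proof of (3).

*Step 4: the sources.* Let $D$ be conservative with stationary distribution $\pi$. For $S\in D$ put $g_S(t)=\mathbb E_S\,s^{Z(t)}>0$. Every rule of $D$ has the form $S\to S'+\mu$ with $S'\in D$ and $\mu\in\mathbb N^A$. Conditioning on the first step gives

$$g'=(M_D-\mathrm{Id})g-E(t)g,\qquad E_{SS'}(t)=\sum_{S\xrightarrow pS'+\mu}p\Big(1-\prod_Y(1-q_Y(t))^{\mu(Y)}\Big).$$

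Put $G=\pi\cdot g$, so that $G'=-\pi Eg$. Since $E\to0$, Lemma 15(a) gives $g/G\to\mathbf 1$.

If $\theta=\infty$, take $D$ reaching the component $C$ of Step 2. Then $\pi E\mathbf 1\ge c/\sqrt t$. So $G'/G\le-c/\sqrt t$, and $g=O(e^{-c\sqrt t})$.

If $\theta<\infty$, then $E=O(1/t)$ by (3). Lemma 15(b) with $\epsilon=1/t$ gives $g/G=\mathbf 1+O(1/t)$. Using (3) again,

$$\frac{G'}{G}=-\pi E\mathbf 1+O(t^{-2})=-\frac1t\sum_C\theta_{D,C}+O(t^{-2}\log t).$$

The error term is integrable, so $g_S(t)=\Theta\big(t^{-\sum_C\theta_{D,C}}\big)$.

Finally, $\mathbb E\,s^{Z(t)}$ is a product with one factor for each initial process. A process of type $X\in A$ contributes $1-q_X(t)$, which tends to 1. A process of type $S$ in a conservative component contributes $g_S(t)\le1$. Multiplying the estimates proves both cases. ∎
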